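\documentclass[a4paper,11pt]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{\sc Remark}
\newtheorem{example}{\sc Example}
\newtheorem*{notation}{\sc Notation}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
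\newcommand{\T}{\mathrm{T}}
\newcommand{\yo}{\mathrm{y}}
\newcommand{\Bi}{\mathrm{B}_\iota}
\newcommand{\Oi}{\Omega_\iota}
\newcommand{\FMP}{\mathsf{FMP}}
\newcommand{\Art}{\mathsf{Art}}
\newcommand{\Cell}{\mathsf{Cell}}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\Coch}{\mathsf{cochain}~\C\text{-}\mathsf{alg}}
\newcommand{\Dk}{\mathsf{D}(\kk)}
\newcommand{\qis}{[\mathrm{Q.iso}^{-1}]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator*{\colim}{colim}

\title{Formal moduli problems beyond tempered cooperads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le Grignou and Roca i Lucio classified formal moduli problems over an operad whose Koszul dual cooperad is tempered. We give a classification without this hypothesis. For every $0$-reduced augmented operad, in any characteristic, formal moduli problems are equivalent to chain complexes whose simplicial cochains carry a natural action of the formal series of the Koszul dual cooperad. These objects form a model category of algebras over a finitary monad, and every formal moduli problem is given by a Maurer--Cartan formula. For reduced operads, the result also holds over the integers. We show that the monad cannot in general be replaced by a monad on the derived $\infty$-category: the tangent complex functor fails to be monadic already for a free operad generated in degree zero.
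\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A formal moduli problem records all the infinitesimal deformations of an object, and its tangent complex records those of first order. Derived deformation theory asks which algebraic structure on the tangent complex determines the whole problem. For deformations over commutative algebras in characteristic zero, the answer is a shifted dg Lie algebra structure, by the theorem of J. Pridham \cite{Pridham} and J. Lurie \cite{DAGX}.

\medskip

The question makes sense for deformations parametrized by Artinian algebras over any augmented dg operad $\PP$. Lurie answered it for $\mathbb{E}_n$-algebras. In characteristic zero, D. Calaque, R. Campos and J. Nuiten answered it in \cite{CCN} for the connective operads that they call splendid. In positive characteristic, L. Brantner and A. Mathew settled the commutative case in \cite{BM} by means of partition Lie algebras; see \cite{BCN} for point-set models and coherent base rings, and \cite{BMN} for algebroids. The article \cite{BM} also treats other operads, for a variant of the problem where only connected Artinian algebras are allowed. Our starting point is the following theorem of B. Le Grignou and V. Roca i Lucio.

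\begin{theorem*}[\cite{LGR}]
Let $\C$ be a $0$-reduced quasi-planar conilpotent dg cooperad over a field. If $\C$ is tempered, then $\FMP_{\Omega\C} \simeq \mathsf{dg}~\C^*\text{-}\mathsf{alg}~\qis$.
\end{theorem*}

Every $0$-reduced augmented operad has a resolution $\Omega \C$ with $\C$ quasi-planar, so the real hypothesis is temperedness. It asks that, for every $\kappa$, the homology of $\C(n)$ vanish in degrees $\leq \kappa$ when $n$ is large. It fails for an operad which needs generators of degree zero in infinitely many arities. It also fails for shifted Lie and shifted Poisson algebras with a bracket of negative degree. The purpose of this paper is to classify formal moduli problems with no condition on the homology of $\C$.

\medskip

\textbf{The difficulty.} Let $W$ be a finite dimensional complex in degrees $\leq 0$. The formal moduli problem corepresented by the trivial algebra $W^*$ has tangent complex
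\[
W^{\C} = \prod_{n \geq 0} \Hom(\C(n), W^{\otimes n})^{\mathbb{S}_n}~.
\]
Tangent complexes therefore carry infinite series of operations. Temperedness ensures that, up to homotopy, these series are finite sums. When they are not, it is tempting to use algebras over the monad $(-)^\C$, the absolute algebras of \cite{LGL}. As pointed out in \cite{LGR}, this monad does not preserve sifted homotopy colimits, and the known methods no longer apply.

\medskip

\textbf{Explaining the method.} We allow infinite series, but only in finitely many variables of degree $\leq 0$. A complex in degrees $\leq 0$ in which they can be evaluated is called a \textit{truncated $\C$-algebra}. For shifted Lie algebras, these series are ordinary formal power series in graded commuting variables.

\medskip

The positive part of a tangent complex is reached in another way. An element of degree $j>0$ of a complex $\g$ is a cochain of degree zero supported on the top cell of $\Delta^j$. We define a \textit{cochain $\C$-algebra} to be an unbounded complex $\g$, together with a truncated $\C$-algebra structure on
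\[
N^*(\Delta^j;\g)_{\leq 0}~, \qquad j \geq 0~,
\]
which is compatible with faces and degeneracies. The comparison with formal moduli problems has two steps.

\begin{enumerate}
\item We show that formal moduli problems can be defined on the ordinary category of strictly Artinian algebras and $\infty$-morphisms. This category is opposite to that of cellular truncated algebras. The point is to recover mapping spaces without using path objects, which would require Artinian algebras with elements of negative degree.

\medskip

\item We enlarge a simplicial truncated algebra by a sequence of free extensions until it has the form $N^*(\Delta^\bullet;\g)_{\leq 0}$. No formal moduli problem detects these extensions. This replaces the usual argument, in which one commutes the tangent complex with geometric realizations.
\end{enumerate}

\medskip

\textbf{General results.} An operad $\PP$ is $0$-\textit{reduced} if $\PP(0)=0$, and \textit{reduced} if moreover $\PP(1)=\kk$.

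\begin{theoremintro}[Theorems \ref{thm: model} and \ref{thm: main}]\label{thm: A}
Let $\PP$ be an augmented $\mathbb{S}$-projective dg operad over $\kk$. Suppose either that $\kk$ is a field and $\PP$ is $0$-reduced or non-negatively graded, or that $\kk$ is a coherent ring of finite weak global dimension and $\PP$ is reduced. Let $\Omega\C \to \PP$ be a resolution as in Subsection \ref{subsection: setting}.
\begin{enumerate}
\item Cochain $\C$-algebras are the algebras over a finitary monad on dg modules. They form a model category, with quasi-isomorphisms as weak equivalences and surjections as fibrations.
\item There is an equivalence of $\infty$-categories
\[
\Psi: \Coch~\qis \xrightarrow{~\sim~} \FMP_{\PP}~,
\]
and the tangent complex of $\Psi(\g)$ is $\g$.
\item For every $\g$ and every strictly Artinian algebra $A$, the space $\Psi(\g)(A)$ is the Kan complex $\MC(A, N^*(\Delta^\bullet;\g)_{\leq 0})$ of solutions of the Maurer--Cartan equation.
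\end{enumerate}
\end{theoremintro}

The first case contains the operads of the theorem of \cite{LGR}, tempered or not. The second case includes $\kk = \mathbb{Z}$ and all regular Noetherian rings of finite dimension; the extension to the integers is raised in the introduction of \cite{LGR}. The formula in (3) is of the kind introduced by V. Hinich in \cite{Hinich}. It holds for all formal moduli problems, while the simplicial models of \cite{LGR} require corepresentability by a coalgebra. Over a field, the only augmented operads that we do not treat are those having both constants and operations of negative degree.

\medskip

One might hope for a different conclusion, namely that $\FMP_\PP$ is always the $\infty$-category of algebras over some monad on the derived $\infty$-category $\Dk$, as in \cite{BM}. This is false, even if the monad is not required to preserve sifted colimits.

\begin{theoremintro}[Theorems \ref{thm: free} and \ref{thm: Lie}]\label{thm: B}
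The tangent complex functor $\T: \FMP_\PP \to \Dk$ is not monadic in either of the following cases.
\begin{enumerate}
\item The ring $\kk$ is any field, and $\PP$ is freely generated by one non-symmetric operation of degree zero in each arity $n \geq 2$.
\item The ring $\kk$ is a field of characteristic zero, and $\PP$ is the operad of shifted Lie algebras with a bracket of degree $-1$.
\end{enumerate}
\end{theoremintro}

In these cases the forgetful functor of cochain algebras is monadic, but it stops being so once quasi-isomorphisms are inverted. The counterexamples come from series evaluated on elements which are not cycles.

\medskip

Several ideas used here come from elsewhere. Working with cellular algebras is the method of \cite{LGR,LG}. Natural non-additive operations on cochains were studied by L. Kristensen in \cite{Kristensen}. Differential graded algebras with non-polynomial operations in degree zero appear in the work of D. Carchedi and D. Roytenberg \cite{CR}. Theorem \ref{thm: A} is a rigidification result in the tradition of \cite{Badzioch,Bergner,CavigliaHorel}, and the first step of the proof of Proposition \ref{prop: unit} is the standard argument for algebraic theories. Our iteration is a free construction in the style of \cite{Kelly}. Finally, a free operad is also used in \cite{PRY}, as an example of an operad without good completions.

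\subsection*{Conventions}
The ground ring $\kk$ is commutative, coherent and of finite weak global dimension. The reader may take it to be a field. Gradings are homological. We write $S^n$ for $\kk$ placed in degree $n$, and $D^n$ for the contractible dg module with a copy of $\kk$ in degrees $n$ and $n-1$. For a dg module $V$, we write $Z_nV$ for its cycles of degree $n$ and $V_{\leq 0}$ for the subcomplex of all its elements of degree $\leq 0$.

\medskip

A graded or dg module is \textit{small} if it is free of finite total rank and lies in degrees $\leq 0$. It is \textit{flat} if it is flat in each degree. For a graded module $W$, we write $W^\sharp = W \oplus dW$ for the dg module that it freely generates. A map of dg modules is \textit{split} if it has a retraction as a map of graded modules. A map of simplicial dg modules is split if it is so in each simplicial degree. An operad or cooperad is $\mathbb{S}$-\textit{projective} if each of its components is a cofibrant dg $\kk[\mathbb{S}_n]$-module. Presheaves take values in the $\infty$-category $\mathcal{S}$ of spaces, and colimits of presheaves are homotopy colimits.

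\section{Truncated algebras}

\subsection{The setting}\label{subsection: setting}
From now on, $\C$ is a conilpotent dg cooperad which satisfies one of the following conditions.
\begin{enumerate}
\item[(I)] The ring $\kk$ is a field, $\C$ is quasi-planar in the sense of \cite{LGRop}, and either $\C(0)=0$ or $\C$ is non-negatively graded.
\item[(II)] We have $\C(0)=0$ and $\C(1)=\kk$, and $\C$ is $\mathbb{S}$-projective.
\end{enumerate}

Each operad $\PP$ of Theorem \ref{thm: A} receives a quasi-isomorphism from such an $\Omega\C$. In the first case one takes $\C = \mathrm{B}(\mathcal{E} \otimes \PP)$, where $\mathcal{E}$ is the Barratt--Eccles operad \cite{LGRop}. In the second case one takes $\C = \mathrm{B}\PP$, see \cite{Fresse}. A quasi-isomorphism of $\mathbb{S}$-projective operads induces a Quillen equivalence \cite{FresseBook} which preserves trivial algebras. Hence this replacement does not change the notions below.

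\medskip

We use the following facts. In case (I) they come from \cite{LGRop}. In case (II) they come from \cite{BergerMoerdijk} and from \cite[Section 4]{Fresse}, in particular Theorem 4.2.4 of the latter.
\begin{enumerate}
\item[(B1)] The category of dg $\Omega\C$-algebras has a model structure transferred from dg modules.
\item[(B2)] Any map $\varphi: \C \circ A \to A$ of degree $-1$ extends uniquely to a coderivation $d_\varphi$ of the cofree graded $\C$-coalgebra $\C \circ A$, compatible with the differential of $\C$. The dg $\Omega\C$-algebra structures on $A$ are the maps $\varphi$ with $\varphi d_\varphi = 0$. The resulting dg $\C$-coalgebra is denoted $\Bi A$. A map of graded coalgebras $\Bi A' \to \Bi A$ commutes with the differentials if it does so after projection to $A$; it is then called an $\infty$-\textit{morphism}.
\item[(B3)] The functor $\Bi$ has a left adjoint $\Oi$, and the indecomposables of $\Oi E$ are $E$. If $A$ is free of finite total rank, then $\Oi\Bi A$ is cofibrant and the counit $\Oi\Bi A \to A$ is a quasi-isomorphism.
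\end{enumerate}

A dg module $V$ is regarded as a trivial $\Omega\C$-algebra through the augmentation. In this case $\Bi V$ is the cofree dg coalgebra $\C \circ V$.

\begin{definition}[Formal moduli problems, \cite{CCN,LGR}]\label{def: FMP}
Let $\Art$ be the smallest full subcategory of the $\infty$-category of dg $\Omega\C$-algebras which contains $S^m$ for $m \geq 0$, and which contains $A \times_{S^m} 0$ for every map $A \to S^m$ with $A$ in $\Art$ and $m \geq 1$. A \textit{formal moduli problem} is a functor $X: \Art \to \mathcal{S}$ which preserves these pullbacks and satisfies $X(0) \simeq *$. They form the $\infty$-category $\FMP_{\Omega\C}$.
\end{definition}

\subsection{Series and their evaluation}
For a small graded or dg module $W$, we set
\[
W^\C \coloneqq (\C \circ W^*)^*~, \qquad \F(W) \coloneqq (W^\C)_{\leq 0}~.
\]
We call the elements of $\F(W)$ \textit{series}. The counit and the coaugmentation of $\C$ give an inclusion $W \subseteq \F(W)$ and a retraction $\mathrm{pr}: \F(W) \to W$.

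\medskip

Let $E$ be a graded $\C$-coalgebra. A map of graded modules $a: W \to E^*$ is the same as a map $E \to W^*$, hence as a map of graded coalgebras $E \to \C \circ W^*$. Dualizing and truncating gives a map
\[
\widehat{a}: \F(W) \longrightarrow (E^*)_{\leq 0}
\]
which extends $a$. In particular, any $b: W' \to \F(W)$ gives a map $\widehat{b}: \F(W') \to \F(W)$, the substitution of series into series.

\begin{definition}[Truncated algebras]
A \textit{graded truncated $\C$-algebra} is a graded module $\h$ in degrees $\leq 0$, together with a map of graded modules $\widehat{a}: \F(W) \to \h$ for each small graded module $W$ and each map of graded modules $a: W \to \h$, such that
\begin{enumerate}
\item[(T1)] the restriction of $\widehat{a}$ to $W$ is $a$,
\item[(T2)] $\widehat{\widehat{a}\, b} = \widehat{a}\,\widehat{b}$ for each small $W'$ and each $b: W' \to \F(W)$.
\end{enumerate}
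A \textit{truncated $\C$-algebra} is a dg module with such a structure, such that moreover
\begin{enumerate}
\item[(T3)] $\widehat{a}$ is a chain map whenever $W$ is a small dg module and $a$ is a chain map.
\end{enumerate}
Morphisms are the maps $f$ of graded, respectively dg, modules such that $f\,\widehat{a} = \widehat{fa}$ for all $a$.
\end{definition}

By the universal property of cofree coalgebras, $(E^*)_{\leq 0}$ is a truncated algebra for every dg $\C$-coalgebra $E$. The axioms say that $\F(W)$ is the free truncated algebra on a small dg module $W$, and likewise in the graded case.

\medskip

Both categories are finitary many-sorted varieties of algebras, with one operation for each series. Indeed, it suffices to impose (T3) on the dg modules $W^\sharp$, because $\F(W^\sharp) \to \F(W)$ is surjective, and for these it is a set of identities. So both categories are locally finitely presentable, and limits, filtered colimits and reflexive coequalizers are computed on the underlying modules. We keep the notation $\F(V)$ for the free algebra on an arbitrary $V$ in degrees $\leq 0$.

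\begin{lemma}\label{lemma: split}
Let $V \to V'$ be a split map of dg modules in degrees $\leq 0$, let $\h$ be a truncated algebra and let $V \to \h$ be a chain map. Then the map of dg modules
\[
\h \oplus_V V' \longrightarrow \h \amalg_{\F(V)} \F(V')
\]
is split.
\end{lemma}

\begin{proof}
The functor which forgets the differential of a truncated algebra preserves filtered colimits and reflexive coequalizers. It also preserves finite coproducts of the algebras $\F(W^\sharp)$, which are the free algebras on finite sets of generators. Therefore it preserves all colimits. It follows that the underlying graded algebra of $\F(V)$ is always free on $V$: both sides preserve colimits in $V$, and they agree on the generators $D^n$, $n \leq 0$.

\medskip

Write $V' = V \oplus Q$ as graded modules. As a graded algebra, the pushout is then $\h \amalg \F(Q)$. A map of cofree coalgebras $\C \circ W^* \to \C \circ W'^*$ sends $W^*$ to $W'^*$, so $\mathrm{pr}\,\widehat{b} = \mathrm{pr}\, b\, \mathrm{pr}$ for every substitution $b$. Hence the formula $\widehat{a} = a\,\mathrm{pr}$ makes $Q$ a graded truncated algebra, and the zero map $\h \to Q$ is a morphism. We obtain a morphism $\h \amalg \F(Q) \to \h \times Q$ which restricts to the identity of $\h \oplus Q$.
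\end{proof}

\subsection{Cellular algebras}

\begin{definition}[Cellular algebras]
A \textit{cell attachment} is a pushout of truncated algebras
\[
\begin{tikzcd}
\F(S^{n-1}) \arrow[r,"z"] \arrow[d] & \cc \arrow[d] \\
\F(D^n) \arrow[r] & \cc'
\end{tikzcd}
\]
with $n \leq 0$. An algebra is \textit{cellular} if it is obtained from $\F(0)$ by finitely many cell attachments. We write $\Cell$ for the ordinary category of cellular algebras.
\end{definition}

\begin{definition}[Strictly Artinian algebras]
A dg $\Omega\C$-algebra $A$ is \textit{strictly Artinian} if it has a basis $e_1,\dots,e_r$ of elements of non-negative degrees with the following property: $de_i$, and the value of any generating operation having $e_i$ among its arguments, lie in the span of $e_{i+1},\dots,e_r$.
\end{definition}

For such an $A$, set $\DD(A) \coloneqq ((\Bi A)^*)_{\leq 0}$. As a graded algebra it is $\F(A^*)$. For a truncated algebra $\h$, we define the set of \textit{Maurer--Cartan elements} by
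\[
\MC(A,\h) \coloneqq \left\{ a: A^* \to \h \text{ of degree } 0 ~\middle|~ d\,a(w) = \widehat{a}(d_{\DD(A)} w) \text{ for all } w \in A^* \right\}~.
\]

\begin{proposition}\label{prop: cellular}
Restriction to $A^*$ is a bijection $\Hom(\DD(A),\h) \cong \MC(A,\h)$. The functor $\DD$ is an anti-equivalence from the category of strictly Artinian algebras and $\infty$-morphisms to $\Cell$.
\end{proposition}

\begin{proof}
Let $W = A^*$ and let $a$ be a Maurer--Cartan element. We must show that $\widehat{a}$ is a chain map on $\DD(A)$. The inclusion of $W$ extends to a chain map $b: W^\sharp \to \DD(A)$, and $\widehat{b}: \F(W^\sharp) \to \DD(A)$ is a surjective chain map. The Maurer--Cartan equation says that $\widehat{a}\,b$ is a chain map. By (T2) and (T3), so is $\widehat{a}\,\widehat{b}$, and hence so is $\widehat{a}$. This proves the first claim. Taking $\h = \DD(A')$ and using (B2), we see that $\DD$ is fully faithful.

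\medskip

Let $A'$ be strictly Artinian, with last basis vector $e$ and dual basis vector $y$, and let $A = A'/\kk e$. Then $z = dy$ is a cycle of $\DD(A)$. An element of $\MC(A',\h)$ is a pair formed by $a \in \MC(A,\h)$ and an element of $\h$ with boundary $\widehat{a}(z)$. So $\DD(A')$ is obtained from $\DD(A)$ by attaching a cell along $z$. Conversely, let $z$ be a cycle of degree $n-1<0$ of $\DD(A)$. Put $A' = A \oplus \kk e$ with $e$ of degree $-n$, and consider the map $\C \circ A' \to \C \circ A \to A \oplus \kk e$ with components $\varphi_A$ and $\pm z$. It satisfies the equation of (B2) because $z$ is a cycle. This gives a strictly Artinian algebra with $dy = z$. We conclude by induction on the number of cells.
\end{proof}

\section{An equivalent definition of formal moduli problems}

\subsection{From cellular algebras to Artinian algebras}

\begin{notation}
For a cellular algebra $\bb = \DD(A)$, we write $\bb^+ \coloneqq (\Bi A)^*$ and $\gamma(\bb) \coloneqq \Oi\Bi A$. By Proposition \ref{prop: cellular}, the first is a covariant functor of $\bb$ and the second is a contravariant one. Note that $\gamma(\F(W))$ is naturally equivalent to the trivial algebra $W^*$.
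\end{notation}

\begin{lemma}\label{lemma: gamma}
\leavevmode
\begin{enumerate}
\item The functor $\gamma$ sends cell attachments to homotopy pullbacks.
\item There is an equivalence $\Map(\gamma(\bb),\gamma(\F(W))) \simeq \Map_{\Dk}(W,\bb^+)$, natural in $\bb$ and in the small dg module $W$. It sends $\gamma(\widehat{a})$ to $a$, for every chain map $a: W \to \bb$.
\item The functor $\gamma$ takes values in $\Art$ and is essentially surjective onto it. Every pullback square of Definition \ref{def: FMP} is equivalent to the image of a cell attachment.
\end{enumerate}
\end{lemma}

\begin{proof}
The submodule $A$ of $\Bi A \subseteq \Oi\Bi A$ is a subcomplex, it is preserved by $\infty$-morphisms, and the counit restricts to the identity on it. By (B3), its inclusion in $\Oi\Bi A$ is a quasi-isomorphism. For a cell attachment, these subcomplexes form a square
\[
\begin{tikzcd}
A' \arrow[r] \arrow[d] & (D^n)^* \arrow[d] \\
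A \arrow[r] & (S^{n-1})^*~.
\end{tikzcd}
\]
The vertical maps are surjective, and the top map identifies their kernels. This proves (1).

\medskip

The indecomposables functor is a left Quillen adjoint of the trivial algebra functor. By (B3), the dg module $\Bi A$ is therefore cofibrant, and
\[
\Map(\Oi\Bi A, W^*) \simeq \Map_{\Dk}(\Bi A, W^*) \simeq \Map_{\Dk}(W,(\Bi A)^*)~.
\]
This proves (2). Since $(D^n)^* \simeq 0$, it follows from (1) that $\gamma$ takes values in $\Art$. Its essential image contains $S^m$ for $m \geq 0$. By (2), any map $\gamma(\bb) \to S^m$ with $m \geq 1$ is represented by a cycle of $\bb$. By (1), its fiber is the image of the corresponding cell attachment. This proves (3).
\end{proof}

\subsection{Excisive presheaves}

\begin{definition}[Excisive presheaves]
A presheaf $X$ on $\Cell$ is \textit{excisive} if $X(\F(0))$ and $X(\F(D^n))$ are contractible for all $n \leq 0$, and if $X$ sends cell attachments to pullbacks.
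\end{definition}

By pasting of pullbacks, an excisive presheaf sends finite coproducts to products. By induction on cells, a map of excisive presheaves is an equivalence as soon as it is one on the algebras $\F(S^n)$, $n \leq 0$.

\medskip

Consider the restriction functor and its left adjoint,
\[
\gamma_!: \Psh(\Cell) \rightleftarrows \mathsf{Fun}(\Art,\mathcal{S}) : \gamma^*~.
\]
By Lemma \ref{lemma: gamma}, a functor $X$ is a formal moduli problem if and only if $\gamma^*X$ is excisive. We write $\yo(\bb)$ for the presheaf represented by $\bb$, so that $\gamma_!\,\yo(\bb) = \Map(\gamma(\bb),-)$.

\medskip

Let $I_\bb$ be the full subcategory of $\Cell_{\bb/}$ on the objects $\bb' = \bb \amalg \F(W^\sharp)$, where $W$ is a small graded module. It has finite coproducts, so it is sifted as an $\infty$-category. Every excisive presheaf sends $\bb \to \bb'$ to an equivalence. Applying this to the presheaves $\Map(A,\gamma(-))$ with $A$ in $\Art$, we find that $\gamma(\bb') \to \gamma(\bb)$ is an equivalence. Thus the units of the adjunction assemble into a map
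\begin{equation}\label{eq: resolution}
Y_\bb \coloneqq \colim_{\bb' \in I_\bb} \yo(\bb') \longrightarrow \colim_{\bb' \in I_\bb} \gamma^*\gamma_!\,\yo(\bb') \simeq \gamma^*\gamma_!\,\yo(\bb)~.
\end{equation}
By Lemma \ref{lemma: gamma} (2), each map $\bb^+ \to \bb'^+$ is a quasi-isomorphism.

\begin{lemma}\label{lemma: rows}
For every $i \in \mathbb{Z}$, the homotopy colimit over $I_\bb$ of the modules $(\bb'^+)_i$ is contractible.
\end{lemma}

\begin{proof}
As $I_\bb$ is sifted, this colimit may be computed either in $\Dk$ or in spaces. Let $\mathsf{Fr}$ be the category of the graded truncated algebras $\F(W)$ with $W$ small. Forgetting the differential is a functor $I_\bb \to \mathsf{Fr}$. It has the left adjoint $\F(W) \mapsto \bb \amalg \F(W^\sharp)$, so it is cofinal \cite[Theorem 4.1.3.1]{HTT}. We are reduced to computing the colimit over $\mathsf{Fr}$ of the functor $\F(W) \mapsto (W^\C)_i$.

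\medskip

For $i \leq 0$ this functor is corepresented by $\F(S^i)$, so its colimit is contractible. Let $i > 0$. If $\C(0)=0$, then $\F(0)=0$ is a terminal object of $\mathsf{Fr}$, and the functor vanishes on it. If $\C$ is non-negatively graded, then the functor is zero, and $\mathsf{Fr}$ is weakly contractible because it has an initial object.
\end{proof}

\begin{remark}
This is the only place where we use that $\C$ is either $0$-reduced or non-negatively graded.
\end{remark}

\begin{lemma}\label{lemma: resolution}
The map \eqref{eq: resolution} is an equivalence.
\end{lemma}

\begin{proof}
We first show that $Y_\bb$ is excisive. Its value on $\F(0)$ is contractible because $I_\bb$ is weakly contractible, and its value on $\F(D^n)$ is contractible by Lemma \ref{lemma: rows}. A cell attachment $\cc \to \cc'$ gives pullbacks of sets, natural in $\bb'$,
\[
\begin{tikzcd}
\Hom(\cc',\bb') \arrow[r] \arrow[d] & \bb'_n \arrow[d,"d"] \\
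\Hom(\cc,\bb') \arrow[r] & Z_{n-1}\bb'~.
\end{tikzcd}
\]
The cokernel of $d$ is the constant diagram $\mathrm{H}_{n-1}(\bb)$. So the bottom row is a disjoint union of subdiagrams indexed by $\mathrm{H}_{n-1}(\bb)$, and the top row maps to the summand of index $0$. We may replace the bottom row by this summand. Both vertical maps then become torsors under the group $Z_n\bb'$, which acts by translating the image of the new generator, and the top map is equivariant. Sifted colimits of spaces commute with finite products, hence with homotopy quotients. The colimit of the square is therefore formed by an equivariant map and the map that it induces on homotopy quotients. Such a square is a pullback.

\medskip

The target of \eqref{eq: resolution} is excisive as well, so it remains to evaluate on $\F(S^n)$ for $n \leq 0$. By Lemma \ref{lemma: gamma} (2), the unit of $\yo(\bb')$ is given there by applying $\Map_{\Dk}(S^n,-)$ to the inclusion of $Z_n\bb'$, placed in degree $n$, into the good truncation $\tau_{\geq n}\bb'^+$. This functor preserves sifted colimits of $n$-connective complexes. The cokernel of the inclusion has a natural exhaustive increasing filtration whose quotients are the modules $(\bb'^+)_i$ for $i > n$. Its homotopy colimit is zero by Lemma \ref{lemma: rows}.
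\end{proof}

\begin{proposition}\label{prop: excisive}
The functor $\gamma^*$ is an equivalence from $\FMP_{\Omega\C}$ to the $\infty$-category of excisive presheaves on $\Cell$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma: resolution}, the unit at $\yo(\bb)$ is the map $\yo(\bb) \to Y_\bb$, and $\gamma_!$ sends this map to an equivalence. By the triangle identity, the counit is an equivalence at $\gamma_!\,\yo(\bb)$. These objects generate $\mathsf{Fun}(\Art,\mathcal{S})$ under colimits, and both functors preserve colimits. So $\gamma^*$ is fully faithful. Its essential image consists of the presheaves which are local for all the units, or equivalently for the maps $\yo(\bb) \to Y_\bb$. An excisive presheaf is local for these maps, since it inverts each $\bb \to \bb'$. We have already seen that $\gamma^*X$ is excisive exactly when $X$ is a formal moduli problem.
\end{proof}

From now on we identify formal moduli problems with excisive presheaves.

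\medskip

For the trivial cooperad, $\Cell$ is the category of small dg modules. In this case $V \mapsto \Map(-,V)$ is an equivalence from $\Dk$ to formal moduli problems; this is the cellular presentation of \cite{LG} applied to the identity monad. For general $\C$, if $X$ is excisive then so is $X \circ \F$. Hence there is a unique object $\T X$ of $\Dk$ with an equivalence
\begin{equation}\label{eq: tangent}
X(\F(W)) \simeq \Map_{\Dk}(W,\T X)~,
\end{equation}
natural in the small dg module $W$. It is the usual \textit{tangent complex} of $X$. The functor $\T$ is conservative and preserves filtered colimits.

\subsection{Ind-cellular algebras}

\begin{definition}[Ind-cellular algebras]
A truncated algebra is \textit{ind-cellular} if it is a filtered colimit of cellular algebras.
\end{definition}

Cellular algebras are finitely presented. So ind-cellular algebras form the category $\mathsf{Ind}(\Cell)$, and they are closed under filtered colimits.

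\begin{lemma}\label{lemma: flat}
An ind-cellular algebra is flat as a dg module. A flat dg module in degrees $\leq 0$ is a filtered colimit of small dg modules.
\end{lemma}

\begin{proof}
The dg module $\Bi A$ is projective in each degree, so its dual is degreewise a summand of a product of copies of $\kk$. Such products are flat because $\kk$ is coherent \cite{Chase}. This proves the first claim.

\medskip

As $\kk$ has finite weak global dimension, tensoring with a flat dg module preserves acyclic complexes. By \cite{ChristensenHolm}, a flat dg module with this property is a filtered colimit of bounded complexes of finitely generated free modules. It remains to apply $(-)_{\leq 0}$. Over a field or over $\mathbb{Z}$, one simply takes the union of the finitely generated subcomplexes.
\end{proof}

For any truncated algebra $\h$, let $\yo(\h)$ be the presheaf $\Hom(-,\h)$ on $\Cell$, and put $X(\h) \coloneqq \Map(\yo(\h),X)$. The functor $\yo$ preserves filtered colimits, so $X$ sends them to limits.

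\begin{proposition}\label{prop: pushout}
Let $X$ be an excisive presheaf, and let $V \to V'$ be a split map of flat dg modules in degrees $\leq 0$.
\begin{enumerate}
\item The algebra $\F(V)$ is ind-cellular, and $X(\F(V)) \simeq \Map_{\Dk}(V,\T X)$ naturally in $V$.
\item Let $\h$ be ind-cellular and let $V \to \h$ be a chain map. Then $\h' = \h \amalg_{\F(V)} \F(V')$ is ind-cellular, and
\[
X(\h') \simeq X(\h) \times_{X(\F(V))} X(\F(V'))~.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Point (1) follows from \eqref{eq: tangent} and Lemma \ref{lemma: flat}. Consider (2) for the map $S^{n-1} \to D^n$. The attaching cycle lifts to a cycle at some stage of a filtered diagram of cellular algebras with colimit $\h$. So the pushout square is a filtered colimit of cell attachments in $\Cell$, and (2) follows.

\medskip

The maps $V \to V'$ of flat dg modules for which (2) holds for all $\h$ are closed under composition, under pushout along maps to flat dg modules, and under filtered colimits with fixed source. In general, write the flat dg module $Q = V'/V$ as a filtered colimit of small dg modules $Q_\lambda$. Then $V'$ is the colimit of the dg modules $V' \times_Q Q_\lambda$. Each of them is obtained from $V$ by finitely many pushouts of maps $S^{n-1} \to D^n$ with $n \leq 0$, taken in increasing order of $n$.
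\end{proof}

\section{Cochain algebras}

\subsection{First definitions}
Let $N_*$ denote normalized chains. For a dg module $\g$, set $N^*(\Delta^j;\g) \coloneqq \Hom(N_*(\Delta^j),\g)$ and
\[
\G(\g) \coloneqq N^*(\Delta^\bullet;\g)_{\leq 0}~.
\]
This is a functor from dg modules to simplicial dg modules in degrees $\leq 0$. Its left adjoint $\Tot$ sends $V$ to the direct sum total complex of its normalization, which is a model for the homotopy colimit of $V$. Both functors are exact, and both preserve filtered colimits, split maps and flat objects.

\begin{lemma}\label{lemma: unit}
The unit $V \to \G\Tot V$ is split, and the counit $\Tot\G(\g) \to \g$ is a quasi-isomorphism. Consequently, $\Tot$ sends the unit to a quasi-isomorphism.
\end{lemma}

\begin{proof}
By the triangle identity, the image of the unit under $\Tot$ has a retraction. So each term of the normalization of the unit is split. By the Dold--Kan decomposition, the unit is split in each simplicial degree.

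\medskip

The simplicial module $Z = Z_0\G(\g)$ corresponds to $\tau_{\geq 0}\g$ under the Dold--Kan correspondence, and the counit maps $\Tot Z$ isomorphically onto $\tau_{\geq 0}\g$. Each term of $\G(\g)/Z$ has homology $\mathrm{H}_{<0}(\g)$, and all its simplicial operators are quasi-isomorphisms. Hence the inclusion in $\Tot(\G(\g)/Z)$ of the term of simplicial degree zero is a quasi-isomorphism. This term is $\g_{\leq 0}/Z_0\g = \g/\tau_{\geq 0}\g$, and the counit induces the identity on it.
\end{proof}

\begin{definition}[Cochain algebras]
A \textit{cochain $\C$-algebra} is a dg module $\g$ together with a structure of simplicial truncated $\C$-algebra on the simplicial dg module $\G(\g)$. A morphism is a chain map $f$ such that $\G(f)$ is a morphism of simplicial truncated algebras.
\end{definition}

Each module $N^*(\Delta^j;\g)_n$ is a finite product of components of $\g$. So cochain algebras form a finitary many-sorted variety. In particular, the forgetful functor from $\Coch$ to dg modules is monadic and preserves filtered colimits.

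\subsection{Free constructions}\label{subsection: envelope}
Let $\h^0$ be a simplicial truncated algebra, let $\g^0$ be a dg module, and let $\alpha_0: \h^0 \to \G(\g^0)$ be a split map of simplicial dg modules. We construct the universal way of making $\alpha_0$ a morphism of algebras.

\medskip

Given $\alpha_i: \h^i \to \G(\g^i)$, we form the following two pushouts, the first in simplicial truncated algebras and the second in dg modules:
\[
\begin{tikzcd}[column sep=3pc]
\F(\h^i) \arrow[r,"\F(\alpha_i)"] \arrow[d] & \F(\G(\g^i)) \arrow[d] \\
\h^i \arrow[r] & \h^{i+1}~,
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}[column sep=3pc]
\Tot\G(\g^i) \arrow[r,"\Tot\beta_i"] \arrow[d] & \Tot\h^{i+1} \arrow[d] \\
\g^i \arrow[r] & \g^{i+1}~.
\end{tikzcd}
\]
In both squares the left vertical map is a counit. The map $\beta_i: \G(\g^i) \to \h^{i+1}$ is adjoint to the right vertical map of the first square. We let $\alpha_{i+1}: \h^{i+1} \to \G(\g^{i+1})$ be adjoint to the right vertical map of the second one. In the sequence
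\[
\h^0 \xrightarrow{\alpha_0} \G(\g^0) \xrightarrow{\beta_0} \h^1 \xrightarrow{\alpha_1} \G(\g^1) \xrightarrow{\beta_1} \cdots~,
\]
the composite $\beta_i\alpha_i$ is the morphism of algebras $\h^i \to \h^{i+1}$, and $\alpha_{i+1}\beta_i$ is induced by $\g^i \to \g^{i+1}$. Put $\g^\infty = \colim_i \g^i$. Then
\[
\G(\g^\infty) \cong \colim_i \h^i~,
\]
which makes $\g^\infty$ a cochain algebra. We call it the \textit{envelope} of $\alpha_0$.

\begin{lemma}\label{lemma: envelope}
\leavevmode
\begin{enumerate}
\item Morphisms of cochain algebras $\g^\infty \to \g'$ correspond bijectively to chain maps $f: \g^0 \to \g'$ such that $\G(f)\alpha_0$ is a morphism of algebras.
\item The maps $\alpha_i$, $\beta_i$ and $\g^i \to \g^{i+1}$ are split, and $\g^{i+1}/\g^i \cong \Tot(\operatorname{coker}\beta_i)$.
\item The map $\Tot\alpha_i$ is a quasi-isomorphism for all $i \geq 1$.
\end{enumerate}
\end{lemma}

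\begin{proof}
Let $f_i: \g^i \to \g'$ be a chain map such that $\G(f_i)\alpha_i$ is a morphism of algebras. By the first pushout, there is a unique morphism of algebras $u: \h^{i+1} \to \G(\g')$ with $u\beta_i = \G(f_i)$. By the second, there is a unique $f_{i+1}$ extending $f_i$ with $\G(f_{i+1})\alpha_{i+1} = u$. This proves (1).

\medskip

Suppose that $\alpha_i$ is split. Then $\beta_i$ is split by Lemma \ref{lemma: split}; let $Q$ be its cokernel. The map $\g^i \to \g^{i+1}$ is then split, with cokernel $\Tot Q$. We get a map of exact sequences
\[
\begin{tikzcd}
0 \arrow[r] & \G(\g^i) \arrow[r,"\beta_i"] \arrow[d,equal] & \h^{i+1} \arrow[r] \arrow[d,"\alpha_{i+1}"] & Q \arrow[r] \arrow[d] & 0 \\
0 \arrow[r] & \G(\g^i) \arrow[r] & \G(\g^{i+1}) \arrow[r] & \G\Tot Q \arrow[r] & 0~,
\end{tikzcd}
\]
in which both rows are split and the right vertical map is the unit. By Lemma \ref{lemma: unit}, the map $\alpha_{i+1}$ is split and $\Tot\alpha_{i+1}$ is a quasi-isomorphism.
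\end{proof}

\subsection{The model structure}

\begin{theorem}\label{thm: model}
The category of cochain $\C$-algebras has a combinatorial model structure in which the weak equivalences are the quasi-isomorphisms and the fibrations are the degreewise surjections.
\end{theorem}

\begin{proof}
We transfer the projective model structure of dg modules. Filtered colimits are computed on dg modules, so it suffices to prove the following: if $\g$ is a cochain algebra and $D$ is a direct sum of disks $D^n$, $n \in \mathbb{Z}$, then the map from $\g$ to its coproduct with the free cochain algebra on $D$ is a quasi-isomorphism.

\medskip

By Lemma \ref{lemma: envelope} (1), this coproduct is the envelope of the inclusion of $\h^0 = \G(\g)$ in $\G(\g^0)$, where $\g^0 = \g \oplus D$. The projection $\g^0 \to \g$ extends to compatible retractions $\g^i \to \g$ and $\h^i \to \G(\g)$. Write $e$ for the resulting idempotents of $\g^i$, $\G(\g^i)$ and $\h^i$, and write $\overline{\g}^i$ and $\overline{\h}^i$ for their kernels. We prove two statements by induction on $i$.
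\begin{enumerate}
\item[(a)] The dg module $\overline{\g}^i$ is contractible.
\item[(b)] There is a homotopy $H_i: \h^i \otimes \kk[\Delta^1] \to \h^i$ from the identity to $e$, such that $eH_i$ is the constant homotopy and the adjoint $\h^i \to (\h^i)^{\Delta^1}$ is a morphism of algebras.
\end{enumerate}
Both are clear for $i=0$. Assume them for $i$. Let $U$ be the sum of $\h^i \otimes \kk[\Delta^1]$ and $\G(\g^i) \otimes \kk[\partial\Delta^1]$ inside $\G(\g^i) \otimes \kk[\Delta^1]$. Its inclusion is split, since $\alpha_i$ is. The maps $\alpha_iH_i$ and $(\mathrm{id},e)$ define a map
\[
U \longrightarrow \G(\g^i) = \G(\g) \oplus \G(\overline{\g}^i)~.
\]
Its first component is the restriction of the constant homotopy. Its second component extends to $\G(\g^i) \otimes \kk[\Delta^1]$ by adjunction, because a chain map to a contractible dg module extends along any split map. So there is a homotopy $K$ on $\G(\g^i)$ from the identity to $e$, which extends $H_i$ and has $eK$ constant.

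\medskip

By the pushout which defines $\h^{i+1}$, the adjoints of $H_i$ and $\beta_iK$ determine a morphism of algebras $\h^{i+1} \to (\h^{i+1})^{\Delta^1}$. The conditions of (b) are equalities of morphisms of algebras, and they hold on $\G(\g^i)$, which generates $\h^{i+1}$. This gives $H_{i+1}$. The homotopies $K$ and $H_{i+1}$ restrict to contractions of $\G(\overline{\g}^i)$ and $\overline{\h}^{i+1}$, whose total complexes are therefore contractible. By Lemma \ref{lemma: envelope} (2), the inclusion $\overline{\g}^i \to \overline{\g}^{i+1}$ is split, and its cokernel is that of the split map $\Tot\G(\overline{\g}^i) \to \Tot\overline{\h}^{i+1}$. Hence $\overline{\g}^{i+1}$ is contractible.

\medskip

By (a), the map $\g \to \g^\infty$ is a quasi-isomorphism.
\end{proof}

\section{Cochain algebras and formal moduli problems}

\subsection{The Maurer--Cartan functor}
We model $\Psh(\Cell)$ by simplicial presheaves with the projective model structure. A simplicial truncated algebra $\h$ gives a simplicial presheaf $\yo(\h)$. We again write $X(\h)$ for $\Map(\yo(\h),X)$; it is the limit over $\Delta$ of the spaces $X(\h_j)$. For a cochain algebra $\g$, define
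\[
\Psi(\g) \coloneqq \yo(\G(\g))~.
\]
By Proposition \ref{prop: cellular}, the value of $\Psi(\g)$ on $\DD(A)$ is the simplicial set $\MC(A,N^*(\Delta^\bullet;\g)_{\leq 0})$.

\medskip

Let $\mathrm{R}$ be the left adjoint of $\yo$, from simplicial presheaves to simplicial truncated algebras. In each simplicial degree it is the colimit-preserving functor which sends $\yo(\bb)$ to $\bb$. Let $\Lambda(X)$ be the envelope of the unit $\mathrm{R}X \to \G\Tot\mathrm{R}X$. By Lemma \ref{lemma: envelope} (1), the functor $\Lambda$ is left adjoint to $\Psi$.

\begin{lemma}\label{lemma: Psi}
For every cochain algebra $\g$, the presheaf $\Psi(\g)$ is excisive, its values are Kan complexes, and $\T\Psi(\g) \simeq \g$ naturally. The functor $\Psi$ is right Quillen, and it preserves and reflects weak equivalences.
\end{lemma}

\begin{proof}
For a small dg module $W$, the $j$-simplices of $\Psi(\g)(\F(W))$ are the chain maps $W \otimes N_*(\Delta^j) \to \g$. So this simplicial set is the usual mapping space $\Map(W,\g)$. The map $\Map(D^n,\g) \to \Map(S^{n-1},\g)$ is a Kan fibration with contractible source, and $\Psi(\g)$ sends cell attachments to strict pullbacks of it. This proves the first sentence. As $\T$ is conservative, $\Psi$ preserves and reflects weak equivalences. If $\g \to \g'$ is surjective, then
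\[
\Map(D^n,\g) \longrightarrow \Map(S^{n-1},\g) \times_{\Map(S^{n-1},\g')} \Map(D^n,\g')
\]
is a Kan fibration. By induction on cells, $\Psi(\g) \to \Psi(\g')$ is an objectwise Kan fibration.
\end{proof}

\subsection{The equivalence}
Call a map of presheaves a \textit{local equivalence} if it induces an equivalence on $\Map(-,Y)$ for every excisive presheaf $Y$.

\begin{proposition}\label{prop: unit}
Let $X$ be a simplicial presheaf such that each $X_j$ is a coproduct of representable presheaves. Then the unit $X \to \Psi\Lambda(X)$ is a local equivalence.
\end{proposition}

\begin{proof}
We use the notation of Subsection \ref{subsection: envelope}, with $\h^0 = \mathrm{R}X$ and $\g^0 = \Tot\h^0$. The unit is the composite
\[
X \longrightarrow \yo(\h^0) \longrightarrow \yo(\h^1) \longrightarrow \cdots \longrightarrow \colim_i \yo(\h^i) = \Psi\Lambda(X)~.
\]
We show that each step is a local equivalence. Let $Y$ be excisive.

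\medskip

If $X_j = \coprod_\lambda \yo(\bb_\lambda)$, then $\h^0_j = \coprod_\lambda \bb_\lambda$. This algebra is the filtered colimit of its finite subcoproducts. So it is ind-cellular, and
\[
Y(\h^0_j) \simeq \prod_\lambda Y(\bb_\lambda) \simeq \Map(X_j,Y)~.
\]
Taking the limit over $j$, we see that the first step is a local equivalence.

\medskip

Suppose that each $\h^i_j$ is ind-cellular and that $\g^i$ is flat. By Lemma \ref{lemma: flat}, this holds for $i=0$. In each simplicial degree, $\alpha_i$ is a split map of flat dg modules. By Proposition \ref{prop: pushout}, each $\h^{i+1}_j$ is ind-cellular. By Lemmas \ref{lemma: flat} and \ref{lemma: envelope} (2), the dg module $\g^{i+1}$ is then flat, so the hypothesis holds for $i+1$. Taking the limit over $j$ of the pullbacks of Proposition \ref{prop: pushout}, we obtain a pullback
\[
\begin{tikzcd}
Y(\h^{i+1}) \arrow[r] \arrow[d] & \Map_{\Dk}(\Tot\G(\g^i),\T Y) \arrow[d] \\
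Y(\h^i) \arrow[r] & \Map_{\Dk}(\Tot\h^i,\T Y)~.
\end{tikzcd}
\]
The right vertical map is induced by $\Tot\alpha_i$. This is a quasi-isomorphism, by Lemma \ref{lemma: unit} for $i=0$ and by Lemma \ref{lemma: envelope} (3) for $i \geq 1$. Hence the left vertical map is an equivalence.
\end{proof}

\begin{theorem}\label{thm: main}
Let $\C$ be a conilpotent dg cooperad which satisfies \emph{(I)} or \emph{(II)}. The functor $\Psi$ induces an equivalence of $\infty$-categories
\[
\Psi: \Coch~\qis \xrightarrow{~\sim~} \FMP_{\Omega\C}~,
\]
which identifies the forgetful functor with the tangent complex functor. For every strictly Artinian algebra $A$, there is an equivalence
\[
\Psi(\g)(A) \simeq \MC(A,N^*(\Delta^\bullet;\g)_{\leq 0})~,
\]
natural in $\g$ and with respect to $\infty$-morphisms in $A$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma: Psi}, there is a derived adjunction between $\Psh(\Cell)$ and $\Coch~\qis$, whose right adjoint $\Psi$ is conservative and lands in excisive presheaves. Any excisive presheaf is equivalent to a cell complex $X$ of the projective model structure, and then each $X_j$ is a coproduct of representables. All cochain algebras are fibrant, so $X \to \Psi\Lambda(X)$ is the derived unit. By Proposition \ref{prop: unit}, it is a local equivalence between excisive presheaves, hence an equivalence. Since $\Psi$ is conservative, the derived counit is an equivalence too. We conclude by Proposition \ref{prop: excisive}. The remaining assertions follow from Lemma \ref{lemma: Psi} and Proposition \ref{prop: cellular}.
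\end{proof}

\begin{remark}
The proof shows that the derived functor of $\Psi\Lambda$ is the reflection of presheaves onto formal moduli problems. So the sequence of pushouts of Subsection \ref{subsection: envelope} computes the tangent complex of any colimit of formal moduli problems.
\end{remark}

\section{An obstruction to monadicity}

In this section $\kk$ is a field and $\C$ is non-negatively graded, so that $\bb = \bb^+$ for every cellular algebra. We regard $\F$ as a monad on dg modules in degrees $\leq 0$. The functor $\bb \mapsto \Map(\gamma(\bb),-)$ extends by filtered colimits to a functor $\Spf$ from ind-cellular algebras to formal moduli problems. By Lemma \ref{lemma: gamma} (2), there is a natural equivalence $\T\Spf(\h) \simeq \h$.

\begin{proposition}\label{prop: obstruction}
Let $\F' \subseteq \F$ be a submonad such that $\F'(V) \to \F(V)$ is a quasi-isomorphism for all $V$. Let $W$ be a small dg module, and let $\bb$ be obtained from $\F(W)$ by attaching one cell of degree zero. Suppose that there is a sub-$\F'$-algebra $E \subseteq \bb$ containing $W$, such that
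\begin{enumerate}
\item the map $\mathrm{H}_0(E) \to \mathrm{H}_0(\bb)$ is bijective,
\item the map $\mathrm{H}_{-1}(E) \to \mathrm{H}_{-1}(\bb)$ is injective and not surjective.
\end{enumerate}
Then $\T: \FMP_{\Omega\C} \to \Dk$ is not monadic.
\end{proposition}

\begin{proof}
The two-sided bar construction $\h_j = \F((\F')^jE)$ is a simplicial object in free truncated algebras, augmented to $\bb$. The inclusion $(\F')^{\bullet+1}E \to \h_\bullet$ is a quasi-isomorphism in each simplicial degree, and its source is a split simplicial object with colimit $E$. Therefore $\Spf(\h_\bullet)$ is a $\T$-split simplicial formal moduli problem. Let $X$ be its colimit, and let $p: X \to \Spf(\bb)$ be the augmentation.

\medskip

Suppose that $\T$ is monadic. By \cite[Theorem 4.7.3.5]{HA}, it preserves this colimit, so $\T p$ is the inclusion $E \to \bb$. For every formal moduli problem $Y$ there is a natural fiber sequence
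\[
Y(\bb) \longrightarrow \Map(W,\T Y) \longrightarrow \Map(S^{-1},\T Y)~.
\]
Consider the identity, as a point of $\Spf(\bb)(\bb)$. Its image in $\Map(W,\bb)$ lifts to $\Map(W,E)$, because $W \subseteq E$. By (1) and (2), the map $\Map(S^{-1},E) \to \Map(S^{-1},\bb)$ is an inclusion of connected components, so the null-homotopy lifts as well. Thus the identity lifts to $X(\bb)$. By the Yoneda lemma, $p$ has a section. This contradicts the non-surjectivity in (2).
\end{proof}

\section{Examples}

\subsection{The tempered case}
Combining Theorem \ref{thm: main} with the theorem of \cite{LGR} shows that cochain algebras reduce to the usual Koszul dual algebras in the known range.

\begin{corollary}
Let $\C$ be a tempered $0$-reduced quasi-planar conilpotent dg cooperad over a field. Then
\[
\Coch~\qis \simeq \mathsf{dg}~\C^*\text{-}\mathsf{alg}~\qis~.
\]
\end{corollary}

\begin{example}
Let $\C$ be the shifted coassociative cooperad, so that $\Omega\C$ encodes $\mathcal{A}_\infty$-algebras. For $W$ small, $s^{-1}\F(W) = \prod_{n \geq 1}(s^{-1}W)^{\otimes n}$, and this product is finite in each degree. So a truncated algebra is the suspension of a non-unital dg associative algebra in degrees $\leq -1$. For any dg associative algebra $R$, the cup product on $N^*(\Delta^\bullet;R)$ makes $sR$ a cochain $\C$-algebra.
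\end{example}

\subsection{A free operad}
Let $\kk$ be any field. Let $\C(1)=\kk$, and for $n \geq 2$ let $\C(n)$ be $\kk[\mathbb{S}_n]$ placed in degree $1$, with zero differential and zero reduced decomposition. This cooperad satisfies (II) and is not tempered. The operad $\Omega\C$ is free on one non-symmetric operation of degree zero in each arity $n \geq 2$.

\medskip

For a dg module $V$ in degrees $\leq 0$, let $M(V)$ be the union of the products $\prod_{n \geq 2} W^{\otimes n}$ over the small subcomplexes $W \subseteq V$. Then
\[
\F(V) = V \oplus s^{-1}M(V)~.
\]
The multiplication $\F(\F(V)) \to \F(V)$ is the identity on the first summand and $s^{-1}M(\mathrm{pr})$ on the second.

\begin{theorem}\label{thm: free}
For this operad, the functor $\T: \FMP_{\Omega\C} \to \Dk$ is not monadic.
\end{theorem}

\begin{proof}
Let $M'(V) \subseteq M(V)$ consist of the elements for which there is an integer $m$ with the following property: each component is a sum of tensors in which all but at most $m$ factors lie in $Z_0V$. It is a subfunctor of $M$. By the formula for the multiplication, $\F'(V) = V \oplus s^{-1}M'(V)$ is a submonad of $\F$.

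\medskip

Let us show that $M'(V) \to M(V)$ is a quasi-isomorphism. We may assume that $V$ is small. Write $V = Z_0V \oplus V'$ as dg modules; the homology of $V'$ lies in degrees $\leq -1$. Let $M_q$ be the part of $M(V)$ with exactly $q$ factors in $V'$. Then $M'(V) = \bigoplus_q M_q$ and $M(V) = \prod_q M_q$. The homology of $M_q$ lies in degrees $\leq -q$, so the sum and the product have the same homology.

\medskip

Let $W = \kk x$ with $x$ of degree zero. Let $\bb$ be obtained from $\F(W)$ by attaching a cell $y$ of degree zero with $dy = s^{-1}(x \otimes x)$. It is the complex
\[
\kk x \oplus \kk y \longrightarrow \kk\langle\!\langle x,y \rangle\!\rangle_{\geq 2}~, \qquad x \mapsto 0~, \quad y \mapsto x^2~,
\]
placed in degrees $0$ and $-1$. Here the target consists of the non-commutative power series without terms of length $<2$. Let $E$ be the subcomplex formed by $\kk x \oplus \kk y$ and by the series of bounded degree in $y$. As $Z_0E = \kk x$, the structure map of $\bb$ sends $\F'(E)$ into $E$. Both $E$ and $\bb$ have $\mathrm{H}_0 = \kk x$. The map $\mathrm{H}_{-1}(E) \to \mathrm{H}_{-1}(\bb)$ is injective and misses the class of $\sum_{n \geq 2} y^n$. We conclude by Proposition \ref{prop: obstruction}.
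\end{proof}

\subsection{Shifted Lie algebras}
Let $\kk$ be a field of characteristic zero, and let $\C$ be the cocommutative cooperad, with $\C(n)=\kk$ in degree zero for $n \geq 1$. It satisfies (II) and is not tempered. The operad $\Omega\C$ is the Koszul resolution of the operad of shifted Lie algebras with a bracket of degree $-1$. For $W$ small,
\[
\F(W) = \prod_{n \geq 1} \mathrm{Sym}^n(W)~,
\]
with the usual substitution of power series. By Theorem \ref{thm: main}, formal moduli problems over this operad are classified by dg modules $\g$ with a natural action of power series without constant term on $N^*(\Delta^\bullet;\g)_{\leq 0}$.

\begin{theorem}\label{thm: Lie}
For the operad of shifted Lie algebras, the functor $\T: \FMP_{\Omega\C} \to \Dk$ is not monadic.
\end{theorem}

\begin{proof}
Let $\F'(V)$ be the commutative subalgebra of $\F(V)$ generated by $V$ and $\F(Z_0V)$. For $V$ small, write $V = Z_0V \oplus V'$ as before, and let $\F_q$ be the part of $\F(V)$ of polynomial degree $q$ in $V'$. Then $\F'(V) = \bigoplus_q \F_q$ and $\F(V) = \prod_q \F_q$. In characteristic zero, the homology of $\F_q$ lies in degrees $\leq -q$. So $\F'(V) \to \F(V)$ is a quasi-isomorphism and $Z_0\F'(V) = \F(Z_0V)$. By filtered colimits, both statements hold for all $V$. The second one shows that the multiplication of $\F$ sends $\F(Z_0\F'(V))$ into $\F(Z_0V)$. Hence $\F'$ is a submonad.

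\medskip

Let $W$ be spanned by cycles $x$ and $t$ of degrees $0$ and $-1$, and attach a cell $y$ of degree zero with $dy = xt$. We take for $E \subseteq \bb$ the augmentation ideals of
\[
\kk[[x]][y] \otimes \Lambda(t) ~\subseteq~ \kk[[x,y]] \otimes \Lambda(t)~, \qquad d = xt\,\frac{\partial}{\partial y}~,
\]
where $\Lambda(t)$ is the exterior algebra on $t$. The cycles of degree zero are $x\,\kk[[x]]$ in both. They are closed under the evaluation of power series, so $E$ is a sub-$\F'$-algebra. On $\mathrm{H}_{-1}$ the inclusion becomes $\kk[y]\,t \subsetneq \kk[[y]]\,t$. We conclude by Proposition \ref{prop: obstruction}.
\end{proof}

\begin{remark}
This operad is binary quadratic and Koszul. So the connectivity hypothesis of \cite[Theorem 1.1]{CCN} cannot be dropped, even if the Koszul dual operad is replaced by an arbitrary monad on $\Dk$.
\end{remark}

\begin{thebibliography}{LGRL23b}

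\bibitem[Bad02]{Badzioch} B. Badzioch, \textit{Algebraic theories in homotopy theory}, Ann. of Math. 155 (2002).

\bibitem[BeM03]{BergerMoerdijk} C. Berger and I. Moerdijk, \textit{Axiomatic homotopy theory for operads}, Comment. Math. Helv. 78 (2003).

\bibitem[Ber06]{Bergner} J. Bergner, \textit{Rigidification of algebras over multi-sorted theories}, Algebr. Geom. Topol. 6 (2006).

\bibitem[BCN21]{BCN} L. Brantner, R. Campos and J. Nuiten, \textit{PD operads and explicit partition Lie algebras}, arXiv:2104.03870.

\bibitem[BMN25]{BMN} L. Brantner, K. Magidson and J. Nuiten, \textit{Formal integration of derived foliations}, arXiv:2502.05257.

\bibitem[BM19]{BM} L. Brantner and A. Mathew, \textit{Deformation theory and partition Lie algebras}, arXiv:1904.07352.

\bibitem[CCN22]{CCN} D. Calaque, R. Campos and J. Nuiten, \textit{Moduli problems for operadic algebras}, J. Lond. Math. Soc. 106 (2022), arXiv:1912.13495.

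\bibitem[CR12]{CR} D. Carchedi and D. Roytenberg, \textit{Homological algebra for superalgebras of differentiable functions}, arXiv:1212.3745.

\bibitem[CaH16]{CavigliaHorel} G. Caviglia and G. Horel, \textit{Rigidification of higher categorical structures}, Algebr. Geom. Topol. 16 (2016), 3533--3562.

\bibitem[Cha60]{Chase} S. Chase, \textit{Direct products of modules}, Trans. Amer. Math. Soc. 97 (1960).

\bibitem[ChH15]{ChristensenHolm} L. W. Christensen and H. Holm, \textit{The direct limit closure of perfect complexes}, J. Pure Appl. Algebra 219 (2015).

\bibitem[Fre09a]{FresseBook} B. Fresse, \textit{Modules over operads and functors}, Lecture Notes in Math. 1967, Springer, 2009.

\bibitem[Fre09b]{Fresse} B. Fresse, \textit{Operadic cobar constructions, cylinder objects and homotopy morphisms of algebras over operads}, Contemp. Math. 504 (2009), arXiv:0902.0177.

\bibitem[Hin01]{Hinich} V. Hinich, \textit{DG coalgebras as formal stacks}, J. Pure Appl. Algebra 162 (2001).

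\bibitem[Kel80]{Kelly} G. M. Kelly, \textit{A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on}, Bull. Austral. Math. Soc. 22 (1980).

\bibitem[Kri63]{Kristensen} L. Kristensen, \textit{On secondary cohomology operations}, Math. Scand. 12 (1963).

\bibitem[LG20]{LG} B. Le Grignou, \textit{Presentations of algebras in chain complexes}, arXiv:2011.14357.

\bibitem[LGL18]{LGL} B. Le Grignou and D. Lejay, \textit{Homotopy theory of linear coalgebras}, arXiv:1803.01376.

\bibitem[LGRL23a]{LGR} B. Le Grignou and V. Roca i Lucio, \textit{A new approach to formal moduli problems}, arXiv:2306.07227.

\bibitem[LGRL23b]{LGRop} B. Le Grignou and V. Roca i Lucio, \textit{Homotopical operadic calculus in positive characteristic}, arXiv:2310.13095.

\bibitem[Lur09]{HTT} J. Lurie, \textit{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

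\bibitem[Lur11]{DAGX} J. Lurie, \textit{Derived algebraic geometry X: Formal moduli problems}, 2011.

\bibitem[Lur17]{HA} J. Lurie, \textit{Higher algebra}, 2017.

\bibitem[PRY26]{PRY} D. Petersen, V. Roca i Lucio and S. Yalin, \textit{Unifying Koszul dualities via point-set models}, arXiv:2603.29910.

\bibitem[Pri10]{Pridham} J. P. Pridham, \textit{Unifying derived deformation theories}, Adv. Math. 224 (2010).

\end{thebibliography}

\end{document}
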